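\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{The Riemann--Roch theorem for Adams operations in smooth $K$-theory via sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\hA}{\hat{\mathbf{A}}^c}
\newcommand{\tA}{\tilde{\mathbf{A}}^c}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:E\to B$ be a proper submersion over a compact base with a smooth $K$-orientation $o$. Bunke proved that
$\hat\Psi^k(\hat\pi_!(\hat x))=\hat\pi_!(\hat\rho^k(o)\cup\hat\Psi^k(\hat x))$
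in $\hat K(B)[\frac1k]$. We derive this identity, in all degrees at once, from the formal properties of the push-forward.

For sphere bundles it holds because $BSpin^c(r)$ has no real cohomology in odd degrees. The general case follows because the complement of a tubular neighbourhood of $E$ in a trivial disc bundle over $B$ is a bordism between two sphere bundles. We also construct $\hat\Psi^k$ and $\hat\rho^k$ directly from virtual representations.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth (or differential) extension of a cohomology theory combines cohomology classes with differential forms representing them, and so provides a home for secondary invariants. The subject goes back to Cheeger and Simons \cite{CS} and was developed for general cohomology theories by Hopkins and Singer \cite{HS}. For complex $K$-theory, Bunke and Schick \cite{BS} built a model $\hat K$ from families of Dirac operators. It has a push-forward $\hat\pi_!$ along every proper submersion $\pi:E\to B$ with closed fibres and a smooth $K$-orientation.

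A Riemann--Roch theorem describes how a natural operation fails to commute with the push-forward. For the Adams operation $\Psi^k$ on $K[\frac1k]$ the answer is
\begin{equation}\label{toprr}
\Psi^k(\pi_!(x))=\pi_!\big(\rho^k(T^v\pi)^{-1}\cup\Psi^k(x)\big)\ ,
\end{equation}
where $\rho^k(T^v\pi)$ is the cannibalistic class of the vertical bundle. Bunke \cite{B} lifted the operation, the class and the formula to smooth $K$-theory. We give new proofs of these three results. The third is the main theorem of \cite{B} and our main concern.

\begin{theorem}[see Theorem \ref{adams}]
On compact manifolds $\Psi^k$ has a canonical lift to a natural ring endomorphism $\hat\Psi^k$ of $\hat K^*[\frac1k]$.
\end{theorem}

\begin{theorem}[see Theorem \ref{rho}]
A smooth $K$-orientation $o$ of $\pi$ determines a canonical lift $\hat\rho^k(o)\in\hat K^0(E)[\frac1k]$ of $\rho^k(T^v\pi)^{-1}$.
\end{theorem}

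\begin{theorem}[see Theorem \ref{main}]\label{intromain}
If $B$ is compact and $n$ is the fibre dimension, then the following square commutes:
$$\xymatrix{
\hat K^*(E)[\frac1k]\ar[r]^{\hat\Psi^k}\ar[d]_{\hat\pi_!}&
\hat K^*(E)[\frac1k]\ar[d]^{\hat\pi_!(\hat\rho^k(o)\cup\dots)}\\
\hat K^{*-n}(B)[\frac1k]\ar[r]^{\hat\Psi^k}&\hat K^{*-n}(B)[\frac1k]}$$
\end{theorem}

In \cite{B} the difference $\Delta$ of the two compositions is viewed as a class in $K$-theory with $\R/\Z$-coefficients. Pairing it with geometric $K$-homology cycles reduces the problem to $B=*$. That case is settled by a computation in $Spin^c$-bordism, the Atiyah--Patodi--Singer theorem for tamed boundaries, and the $\Z/l\Z$-index theorem of Freed--Melrose and Higson \cite{FM,H}. The remaining parities are then treated separately.

We know of no other published proof for this push-forward. Cannibalistic classes of differential Thom classes are discussed in \cite{B2}. To pass from Thom classes to the analytic push-forward one needs an index theorem such as that of Freed and Lott \cite{FL}, whose proof uses the same pairing together with the Bismut--Zhang embedding formula for $\eta$-invariants.

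Our proof stays over $B$ and needs none of these tools. It has two steps.
\begin{enumerate}
\item $\Delta$ vanishes for sphere bundles. Its value on the Thom class is a characteristic class of $Spin^c$-bundles which comes from odd real cohomology, and such a class is zero.
\item Embed $E$ in $B\times D^{N+1}$ and remove a tubular neighbourhood. What remains is a bordism between a sphere bundle over $E$ and the sphere bundle $B\times S^N$ over $B$. By the Mayer--Vietoris sequence, every $K$-theory class on $E$ is the push-forward of a class which extends over this bordism.
\end{enumerate}
Analysis enters only through the basic properties of $\hat\pi_!$ established in \cite{BS} and listed in Section \ref{secindex}. They do not involve Adams operations, and the proof in \cite{B} uses all of them as well. No result of \cite{B} is assumed here.

The ingredients have a history. Bordism and passage to a sphere bundle are the moves of Baum and Douglas \cite{BD}, and Baum and van Erp \cite{BE} use them to reduce the Atiyah--Singer theorem to spheres. Our second step adapts that reduction to the secondary invariant $\Delta$. The vanishing principle of the first step goes back to \cite{CS}. It is used in \cite{BS2}, and in \cite{B} to construct $\hat\Psi^k$ and $\hat\rho^k$. The formal properties of $\Delta$ in Lemma \ref{formal} appear, explicitly or implicitly, in \cite{B}. Adams operations were defined through bundles with geometry by Gillet and Soul\'e \cite{GS} in arithmetic $K$-theory, and by Liu and Ma \cite{LM} for $\hat K^0$. What we add is the observation that the two steps above suffice to prove Theorem \ref{intromain}.

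\section{Adams operations}\label{sectop}

We fix an integer $k\neq0$; for $k=0$ the localised groups are zero. \emph{From now on $k$ is inverted in $K$ and $\hat K$, and we drop it from the notation.} All manifolds are compact and may have boundary or corners. This section collects classical facts, see \cite{Ad,Bo}.

We have $K^*(*)=\Z[\frac1k][b,b^{-1}]$ with $\deg b=2$. The stable operation $\Psi^k$ is multiplicative and $\Psi^k(b)=k^{-1}b$. Let $\Omega P^*(M):=\Omega^*(M)[b,b^{-1}]$, graded by total degree, and let $HP^*(M)$ be its cohomology. Let $\Psi^k_\Omega$ be the ring automorphism of $\Omega P^*(M)$ which fixes ordinary forms and sends $b$ to $k^{-1}b$. It commutes with $d$ and with fibre integration, and $\ch\circ\Psi^k=\Psi^k_\Omega\circ\ch$.

A $Spin^c$-vector bundle $V$ of rank $n$ has a Thom class $U_V$ of degree $n$. Its Chern character is $\hA(V)^{-1}$ times the ordinary Thom class, where $\hA$ is the $Spin^c$-version of the $\hat A$-class, shifted to total degree zero. The equation $\Psi^k(U_V)=\rho^k(V)\cup U_V$ defines a unit $\rho^k(V)$. It is multiplicative under direct sums, equals $1$ for trivial bundles, and satisfies
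\begin{equation}\label{chrho}
\ch(\rho^k(V))=\hA(V)\big/\Psi^k_\Omega(\hA(V))\ .
\end{equation}
Formula (\ref{toprr}) follows, since $\pi_!$ is composed of the Thom isomorphism of the normal bundle, a collapse map and a desuspension.

The class $\rho^k(V)$ is associated to the principal bundle of $V$ by a virtual representation
$$\theta_n\in\Rep(Spin^c(n))[\tfrac1k]\ .$$
Indeed, for $n=2m$ and $G=Spin^c(n)$, the $\Rep(G)$-module $K^0_G(\R^n)$ with compact supports is free on a class $\lambda$ which induces $b^{-m}U_V$ \cite{At}. We define $\theta_n$ by $k^{-m}\Psi^k(\lambda)=\theta_n\lambda$. For odd $n$ we restrict $\theta_{n+1}$.

\section{The lift of the Adams operations}\label{seclift}

Smooth $K$-theory \cite{BS} is a functor to graded commutative rings. It comes with natural ring homomorphisms $I:\hat K^*\to K^*$ and $R:\hat K^*\to\Omega P^*_{d=0}$, and with a natural exact sequence
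\begin{equation}\label{exact}
K^{*-1}(M)\xrightarrow{\ch}\Omega P^{*-1}(M)/\im(d)\xrightarrow{a}\hat K^*(M)\xrightarrow{I}K^*(M)\to0\ .
\end{equation}
The form $R(\hat x)$ represents $\ch(I(\hat x))$, and we have $R\circ a=d$ and $a(\alpha)\cup\hat x=a(\alpha\wedge R(\hat x))$. A class $\hat x$ on $[0,1]\times M$ satisfies the homotopy formula
\begin{equation}\label{homotopy}
\hat x_{|\{1\}\times M}-\hat x_{|\{0\}\times M}=a\Big(\int_0^1R(\hat x)\Big)\ .
\end{equation}
We set
$$J^*(M):=\ker(I)\cap\ker(R)=a(HP^{*-1}(M))\ .$$
The following vanishing lemma is used in this section and in the next two.

\begin{lem}\label{vanish}
Let $G$ be a compact connected Lie group. Suppose that every principal $G$-bundle $P\to M$ comes with a non-empty set $C(P)$ of auxiliary data which can be pulled back along bundle maps. Suppose that any two elements of $C(P)$ are the restrictions to the two ends of an element of $C([0,1]\times P)$. If classes $\delta(P,c)\in J^{2j}(M)$, $c\in C(P)$, are compatible with pull-back, then they all vanish.
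\end{lem}

\begin{proof}
By (\ref{homotopy}) the class $\delta(P,c)$ does not depend on $c$. The space $BG$ has a $CW$-model with finite skeleta, and $H^{odd}(BG;\R)=0$. A skeleton of even dimension therefore has no odd real cohomology either. Take such a skeleton of dimension greater than $\dim M$ and thicken it to a homotopy equivalent compact manifold $Y$. Then $P\cong f^*Q$ for a $G$-bundle $Q\to Y$ and a smooth map $f:M\to Y$. Since $J^{2j}(Y)=0$, we get $\delta(P)=f^*\delta(Q)=0$.
\end{proof}

In all our applications $C(P)$ consists of tuples of connections and forms, so the hypothesis on $C$ holds by linear interpolation.

We need two more standard structures. First, a hermitian vector bundle with connection $\bV$ has a class $[\bV]\in\hat K^0(M)$, and tensor products go to cup products. As a $\Z[\frac1k]$-module, $\hat K^0(M)$ is generated by these classes and by $\Omega P^{-1}(M)/\im(d)$. The relations are $[\bV\oplus\bV']=[\bV]+[\bV']$ and the formula (\ref{homotopy}) for bundles over $[0,1]\times M$. This is the model of \cite[Def.~2.16]{FL}; it fits into (\ref{exact}) and so agrees with that of \cite{BS} by the five lemma. In particular a principal $G$-bundle with connection $\bP$ gives a ring homomorphism
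$$\Rep(G)[\tfrac1k]\to\hat K^0(M)\ ,\qquad\theta\mapsto\theta(\bP)\ ,$$
and $R(\theta(\bP))$ is the Chern--Weil form of the character of $\theta$.

Second, there is a natural integration $\int:\hat K^{*+1}(M\times S^1)\to\hat K^*(M)$. It is left $\hat K^*(M)$-linear, is compatible with $I$, $R$ and $a$, and annihilates classes pulled back from $M$. Fix a lift $\hat e\in\hat K^1(S^1)$ of the standard generator. Since $\hat K^0(*)=K^0(*)$, we have $\int\hat e=1$, and hence $\int\hat x\times\hat e=\hat x$.

\begin{theorem}\label{adams}
There is exactly one natural transformation of set-valued functors $\hat\Psi^k:\hat K^*\to\hat K^*$ which satisfies
\begin{equation}\label{psiIR}
I\circ\hat\Psi^k=\Psi^k\circ I\ ,\qquad R\circ\hat\Psi^k=\Psi^k_\Omega\circ R
\end{equation}
and commutes with $\int$ on classes of even degree. It is a ring homomorphism, and $\hat\Psi^k\circ a=a\circ\Psi^k_\Omega$.
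\end{theorem}

These conditions are also satisfied by the operation of \cite[Thm.~3.1]{B}, so the two operations coincide.

\begin{proof}
We begin with uniqueness. Over a connected manifold every class of even degree has the form $k^{-i}b^j([\bV]-l)+a(\alpha)$. The difference of two transformations satisfying (\ref{psiIR}) takes values in $J$. For fixed integers $i,j,l$ and fixed rank $r$ of $\bV$, it vanishes by Lemma \ref{vanish} for $G=U(r)$, the auxiliary data being the connection and $\alpha$. In odd degrees we are forced to set
\begin{equation}\label{odd}
\hat\Psi^k(\hat x)=\int\hat\Psi^k(\hat x\times\hat e)\ .
\end{equation}

For existence let $\psi^k\in\Rep(U(r))$ have the character $g\mapsto\mathrm{tr}(g^k)$. If $\bP$ is the frame bundle of $\bV$, we put
$$\hat\Psi^k([\bV]):=\psi^k(\bP)\ ,\qquad\hat\Psi^k(a(\alpha)):=a(\Psi^k_\Omega\alpha)\ .$$
Then (\ref{psiIR}) holds on generators. The character $\mathrm{tr}(g^k)$ is additive for direct sums, so the first relation is respected. The second is respected by (\ref{homotopy}) applied to $\psi^k(\bP)$ over the cylinder. The character is also multiplicative for tensor products. Together with $a(\alpha)\cup\hat x=a(\alpha\wedge R(\hat x))$ this shows that $\hat\Psi^k$ is a ring endomorphism of $\hat K^0$. We extend it to even degrees by $b\mapsto k^{-1}b$, and to odd degrees by (\ref{odd}). Additivity, naturality and the compatibility with $I$, $R$ and $a$ carry over.

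Next we check multiplicativity. Let $\hat x$ be odd. If $\hat y$ is even, then
\begin{equation}\label{mult}
\hat\Psi^k(\hat y\cup\hat x)=\int\hat\Psi^k\big(\pr_M^*\hat y\cup(\hat x\times\hat e)\big)
=\hat\Psi^k(\hat y)\cup\int\hat\Psi^k(\hat x\times\hat e)=\hat\Psi^k(\hat y)\cup\hat\Psi^k(\hat x)\ .
\end{equation}
So $\hat\Psi^k$ preserves products with an even factor. Since $\int\hat\Psi^k(\hat e)=1$ in $\hat K^0(*)=K^0(*)$, it follows that (\ref{odd}) holds for even classes too. As $\hat x\times\hat e$ is even, every step of (\ref{mult}) is now valid for odd $\hat y$ as well.

Finally, by (\ref{exact}) every class on $M\times S^1$ has the form $\hat x\times\hat e+\pr_M^*\hat y+a(\alpha)$. On each of the three summands $\hat\Psi^k$ commutes with $\int$.
\end{proof}

\section{The characteristic class $\hat\rho^k$}\label{secrho}

Let $V\to M$ be a $Spin^c$-vector bundle. We consider pairs $o=(\nabla,\sigma)$, where $\nabla$ is a connection on its principal $Spin^c$-bundle and $\sigma\in\Omega P^{-1}(M)$. The curvature of a pair is the closed invertible form
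$$R(o):=\hA(\nabla)-d\sigma\ .$$
Let $\tA(\nabla',\nabla)$ be the transgression form along the straight line from $\nabla$ to $\nabla'$, so that $d\tA(\nabla',\nabla)=\hA(\nabla')-\hA(\nabla)$. The pair $(\nabla,\sigma)$ is called equivalent to the pairs
\begin{equation}\label{equiv}
\big(\nabla',\ \sigma+\tA(\nabla',\nabla)+d\tau\big)\ ,\qquad\tau\in\Omega P^{-2}(M)\ .
\end{equation}
Equivalent pairs have the same curvature. The sum of pairs on $V$ and $V'$ is the pair
$$o\oplus o':=\big(\nabla\oplus\nabla',\ \sigma\wedge\hA(\nabla')+\hA(\nabla)\wedge\sigma'-d\sigma\wedge\sigma'\big)$$
on $V\oplus V'$. It satisfies $R(o\oplus o')=R(o)\wedge R(o')$.

A smooth $K$-orientation of a submersion $\pi$ is a $Spin^c$-structure on $T^v\pi$ together with an equivalence class of pairs \cite[Def.~3.5]{BS}. In \cite{BS} only connections lifting a vertical Levi-Civita connection are used. By (\ref{equiv}) every class has such representatives.

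\begin{theorem}\label{rho}
There is exactly one assignment $o\mapsto\hat\rho^k(o)\in\hat K^0(M)$, defined for all pairs on all $Spin^c$-vector bundles $V\to M$, which is compatible with pull-back and satisfies
\begin{equation}\label{rhoIR}
I(\hat\rho^k(o))=\rho^k(V)^{-1}\ ,\qquad R(\hat\rho^k(o))=\frac{\Psi^k_\Omega(R(o))}{R(o)}\ .
\end{equation}
The class $\hat\rho^k(o)$ depends only on the equivalence class of $o$. It equals $1$ for the trivial pair on a trivial bundle, and
\begin{equation}\label{rhomult}
\hat\rho^k(o\oplus o')=\hat\rho^k(o)\cup\hat\rho^k(o')\ .
\end{equation}
\end{theorem}

\begin{proof}
We first note that $\hat x\in\hat K^0(M)$ is a unit if $I(\hat x)$ and $R(\hat x)$ are units. Indeed, by (\ref{exact}) there is a class $\hat y$ with $I(\hat y)=I(\hat x)^{-1}$ and $R(\hat y)=R(\hat x)^{-1}$. Then $\hat x\cup\hat y\in1+J^0(M)$, and $J^0(M)$ has square zero.

Let $n$ be the rank of $V$, and let $\bP$ be its principal bundle with the connection $\nabla$. The class $\theta_n(\bP)$ lifts $\rho^k(V)$. Its curvature is $\hA(\nabla)/\Psi^k_\Omega(\hA(\nabla))$, because (\ref{chrho}) holds universally and the Chern--Weil homomorphism to $H^*(BSpin^c(n);\R)$ is injective. The class $u:=1-a(\sigma/\hA(\nabla))$ has $I(u)=1$ and $R(u)=R(o)/\hA(\nabla)$. Both classes are units, and
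$$\hat\rho^k(o):=\theta_n(\bP)^{-1}\cup\hat\Psi^k(u)\cup u^{-1}$$
is natural and satisfies (\ref{rhoIR}).

Uniqueness, invariance under equivalence, and (\ref{rhomult}) each assert the equality of two natural classes with the same images under $I$ and $R$. They follow from Lemma \ref{vanish} with the following groups and auxiliary data:
\begin{itemize}
\item for uniqueness, $Spin^c(n)$ and $(\nabla,\sigma)$;
\item for invariance, $Spin^c(n)$ and $(\nabla,\nabla',\sigma,\tau)$ as in (\ref{equiv});
\item for (\ref{rhomult}), $Spin^c(n)\times Spin^c(n')$ and $(o,o')$.
\end{itemize}
The trivial pair is pulled back from a point, where $\hat K^0=K^0$.
\end{proof}

The class of \cite[Def.~4.6]{B} is obtained from a natural lift of $\rho^k(V)^{-1}$ for the pair $(\nabla,0)$ by adding $a\big(\int_0^1\Psi^k_\Omega(R(\bar o))/R(\bar o)\big)$, where $\bar o=(\nabla,t\sigma)$. This prescription makes sense for every $Spin^c$-vector bundle, is natural, and satisfies (\ref{rhoIR}) by Stokes' theorem. It therefore gives our class.\footnote{Numbers refer to the arXiv version of \cite{B} of April 2009. There the class appears inverted in the display of Theorem 5.1, and the curvature formula of Theorem 4.1 is the reciprocal of the one given by (\ref{chrho}). We follow the abstract and Theorem 1.3 of \cite{B}. This is the normalisation compatible with (\ref{toprr}).}

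\section{The index theorem}\label{secindex}

Let $\pi:E\to B$ be a proper submersion with closed $n$-dimensional fibres over a compact base, and let $o$ be a smooth $K$-orientation. We use the following properties of $\hat\pi_!:\hat K^*(E)\to\hat K^{*-n}(B)$, all from \cite{BS}.
\begin{enumerate}
\item[(P1)] \cite[Sec.~3]{BS} We have $I\circ\hat\pi_!=\pi_!\circ I$ and
$$R(\hat\pi_!(\hat x))=\int_{E/B}R(o)\wedge R(\hat x)\ ,\qquad
\hat\pi_!(a(\alpha))=a\Big(\int_{E/B}R(o)\wedge\alpha\Big)\ .$$
\item[(P2)] \cite[Lemma 3.20]{BS} The push-forward commutes with base change.
\item[(P3)] \cite[Prop.~4.5]{BS} We have $\hat\pi_!(\pi^*\hat c\cup\hat x)=\hat c\cup\hat\pi_!(\hat x)$.
\item[(P4)] \cite[Sec.~3.3]{BS} Let $s:S\to E$ be a second such submersion with smooth $K$-orientation $o_s$. Give $\pi\circ s$ the orientation $o\circ o_s:=o_s\oplus s^*o$ on $T^v(\pi\circ s)\cong T^vs\oplus s^*T^v\pi$. Then its push-forward is $\hat\pi_!\circ\hat s_!$.\footnote{In \cite[Def.~3.21]{BS} the pair $o_s\oplus s^*o$ is replaced by an equivalent pair which involves the Levi-Civita connection of a rescaled metric. The direct sum connection appears there as the adiabatic limit.}
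\item[(P5)] \cite[Prop.~5.18]{BS} Let $W\to B$ be a bundle of compact manifolds with fibrewise boundary $q:\partial W\to B$. Let $o_W$ be a smooth $K$-orientation with a product structure near $\partial W$, and let $\partial o_W$ be the induced orientation of $q$. Then for $\hat y\in\hat K^*(W)$
$$\hat q_!(\hat y_{|\partial W})=\pm a\Big(\int_{W/B}R(o_W)\wedge R(\hat y)\Big)\ ,$$
with a sign depending only on the degree and the fibre dimension.
\end{enumerate}
In (P5) the restriction of $o_W$ to $\partial W$ is the sum of $\partial o_W$ and the trivial pair on the normal line. Given a $Spin^c$-structure on the vertical bundle of $W$, every smooth $K$-orientation of $q$ refining the boundary structure is of the form $\partial o_W$. To see this, extend the geometry and the form from a collar by a partition of unity.

\begin{theorem}\label{main}
For every $\hat x\in\hat K^*(E)$ we have
$$\hat\Psi^k(\hat\pi_!(\hat x))=\hat\pi_!\big(\hat\rho^k(o)\cup\hat\Psi^k(\hat x)\big)\in\hat K^{*-n}(B)\ .$$
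\end{theorem}

Let $\Delta_o(\hat x)$ denote the left-hand side minus the right-hand side. We record its formal properties, show that it vanishes for sphere bundles, and then deduce the theorem.

\begin{lem}\label{formal}
The class $\Delta_o(\hat x)$ lies in $J^{*-n}(B)$ and depends only on $I(\hat x)$. The resulting homomorphism $\Delta_o:K^*(E)\to J^{*-n}(B)$ has the following properties.
\begin{enumerate}
\item It commutes with base change.
\item If $\Delta_o(x)=0$, then $\Delta_o(\pi^*c\cup x)=0$ for all $c\in K^*(B)$.
\item In the situation of {\rm(P4)}, if $\Delta_{o_s}=0$, then $\Delta_{o\circ o_s}=\Delta_o\circ s_!$.
\item In the situation of {\rm(P5)}, $\Delta_{\partial o_W}(y_{|\partial W})=0$ for all $y\in K^*(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{rhoIR}) every form $\omega$ satisfies
\begin{equation}\label{forms}
\Psi^k_\Omega\int_{E/B}R(o)\wedge\omega=\int_{E/B}R(o)\wedge R(\hat\rho^k(o))\wedge\Psi^k_\Omega(\omega)\ ,
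\end{equation}
also if the fibres have boundary. With (P1) this gives $R\circ\Delta_o=0$ and $\Delta_o\circ a=0$, while (\ref{toprr}) gives $I\circ\Delta_o=0$. This proves the first assertion.

Property 1 follows from (P2) and the naturality of $\hat\Psi^k$ and $\hat\rho^k$. Property 2 follows from (P3), which gives $\Delta_o(\pi^*\hat c\cup\hat x)=\hat\Psi^k(\hat c)\cup\Delta_o(\hat x)$.

For 3, we have $\hat\rho^k(o\circ o_s)=\hat\rho^k(o_s)\cup s^*\hat\rho^k(o)$ by (\ref{rhomult}). Hence (P3) and (P4) give
$$\Delta_{o\circ o_s}(\hat z)=\Delta_o(\hat s_!(\hat z))+\hat\pi_!\big(\hat\rho^k(o)\cup\Delta_{o_s}(\hat z)\big)\ .$$

For 4, Theorem \ref{rho} gives $\hat\rho^k(o_W)_{|\partial W}=\hat\rho^k(\partial o_W)$. Choose a lift $\hat y$ of $y$ and apply (P5) to $\hat y$ and to $\hat\rho^k(o_W)\cup\hat\Psi^k(\hat y)$, which have the same degree. The two terms of $\Delta_{\partial o_W}(\hat y_{|\partial W})$ then cancel by (\ref{forms}).
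\end{proof}

\begin{lem}\label{sphere}
Let $V\to M$ be a euclidean vector bundle of rank $r\ge3$, and let $o$ be any smooth $K$-orientation of the unit sphere bundle $s:S(V\oplus\R)\to M$. Then $\Delta_o=0$. Moreover, $s_!$ is surjective and $s_!\circ s^*=0$.
\end{lem}

\begin{proof}
Write $S:=S(V\oplus\R)$. Along the section $(0,1)$ the bundle $T^vs$ restricts to $V$, so $V$ admits $Spin^c$-structures. Each of them induces one on $T^vs$, since $S$ is the fibrewise boundary of the disc bundle $D(V\oplus\R)$. Every $Spin^c$-structure on $T^vs$ arises in this way. Indeed, orientations form a torsor under $H^0(\,\cdot\,;\Z/2\Z)$, the $Spin^c$-structures with a given orientation form a torsor under $H^2(\,\cdot\,;\Z)$, and $s^*$ is bijective on both groups because $r\ge3$. So we may assume that $S$ and the $Spin^c$-structure underlying $o$ are associated to a principal $Spin^c(r)$-bundle $P\to M$.

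Collapsing a pole section of $S$ gives the Thom space of $V$. Let $\beta\in K^r(S)$ be the pull-back of the Thom class. It is natural in $P$ and satisfies $s_!(\beta)=\pm1$, so $s_!$ is surjective. By the Thom isomorphism, $1$ and $\beta$ form a basis of the $K^*(M)$-module $K^*(S)$. By Lemma \ref{formal}.2 it suffices to show that $\Delta_o$ vanishes on these two classes.

The class $1$ and the orientation $o$ extend over the disc bundle. Hence $\Delta_o(1)=0$ by Lemma \ref{formal}.4. Likewise $s_!(1)=0$ by (P5), so that $s_!\circ s^*=0$.

The class $\Delta_o(\beta)$ has degree $r-r=0$, so it lies in $J^0(M)$. By Lemma \ref{formal}.1 it is natural in $(P,o)$. It vanishes by Lemma \ref{vanish}, applied to $G=Spin^c(r)$ with the pairs $(\nabla,\sigma)$ on $T^vs$ as auxiliary data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an embedding $j$ of $E$ into the open unit ball of $\R^N$, with $N\ge n+3$. Let $V\to E$ be the orthogonal complement of $dj(T^v\pi)$ in $E\times\R^N$. For small $\epsilon>0$ the map
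$$(e,v,t)\mapsto\big(\pi(e),\,j(e)+\epsilon v,\,\epsilon t\big)$$
embeds $D:=D(V\oplus\R)$ as a fibrewise tubular neighbourhood of $E$ in the fibrewise interior of $X:=B\times D^{N+1}$. Let $W$ be the closure of $X\setminus D$, and let $s:S:=S(V\oplus\R)\to E$ be the projection. Then $W\to B$ is a bundle of compact manifolds with
$$\partial W=S\sqcup(B\times S^N)\ .$$

The vertical bundle of $W$ is trivial. Its trivial $Spin^c$-structure induces $Spin^c$-structures on both parts of the boundary. By the two-out-of-three principle, $T^vs$ has a $Spin^c$-structure whose sum with that of $s^*T^v\pi$ is the boundary structure on $T^v(\pi\circ s)$. Refine it to a smooth $K$-orientation $o_s$. Refine the boundary structure of $B\times S^N\to B$ to a smooth $K$-orientation $o'$. Finally, extend $o\circ o_s$ and $o'$ to an orientation $o_W$. Lemma \ref{sphere} applies to both sphere bundles, so
\begin{equation}\label{twospheres}
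\Delta_{o_s}=0\ ,\qquad\Delta_{o'}=0\ .
\end{equation}

Consider the Mayer--Vietoris sequence of $X=W\cup_SD$:
$$K^*(W)\oplus K^*(D)\to K^*(S)\to K^{*+1}(X)\to K^{*+1}(W)\oplus K^{*+1}(D)\ .$$
For a point $p\in S^N$, the subspace $B\times\{p\}\subset W$ is a deformation retract of $X$. Hence the last map is injective and the first is surjective. Since $D$ retracts to $E$, every class in $K^*(S)$ has the form $y_{|S}+s^*c$ with $y\in K^*(W)$ and $c\in K^*(E)$. By Lemma \ref{sphere}, $s_!$ is surjective and annihilates $s^*c$. So every $x\in K^*(E)$ can be written as
$$x=s_!(y_{|S})\ ,\qquad y\in K^{*+N-n}(W)\ .$$
Using Lemma \ref{formal}.3, Lemma \ref{formal}.4 and (\ref{twospheres}), we conclude that
\[
\Delta_o(x)=\Delta_{o\circ o_s}(y_{|S})=-\Delta_{o'}(y_{|B\times S^N})=0\ .\qedhere
\]
\end{proof}

\section{Application to the $e$-invariant}

We close by recovering the first application in \cite[Sec.~6]{B}. A stable framing of $T^v\pi$ determines a smooth $K$-orientation $o$, namely the one whose sum with a trivial pair is equivalent to the trivial pair of the framing. The $e$-invariant of the family is $e(\pi):=\hat\pi_!(1)\in\hat K^{-n}(B)$, see \cite[5.11]{BS}.

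\begin{kor}
We have $\hat\Psi^k(e(\pi))=e(\pi)$.
\end{kor}

\begin{proof}
Theorem \ref{rho} gives $\hat\rho^k(o)=1$. Now apply Theorem \ref{main} to $\hat x=1$.
\end{proof}

For $B=*$ and $n=2m-1$ we have $\hat K^{-n}(*)\cong\R/\Z[\frac1k]$, and $\hat\Psi^k$ acts by multiplication with $k^m$. So the $e$-invariant in $\R/\Z$ of a stably framed $(2m-1)$-manifold is annihilated by $k^L(k^m-1)$ for large $L$. This is the classical bound of Adams.

\end{document}
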